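# Exact Visualization and Assessment of Copula Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Copula symmetry is usually assessed through the limiting Gaussian law of rank-based test functions. That law rests on smoothness assumptions and gives no guarantee at a given sample size. In this paper, we replace it by an exact law. We rank the data within blocks and average the resulting test functions. Under symmetry, the conditional distribution of this average is known for every sample size, dimension and copula. As the number of blocks grows, the average is asymptotically Gaussian in the supremum norm, uniformly over all copulas. It is also asymptotically equivalent to the usual estimator under the usual assumptions. We obtain simultaneous bands for functional boxplots and tests of exact size that lose no local power. One of these tests also detects all alternatives at the minimax rate $n^{-1/2}$. Finally, we show that the worst-case size of two existing resampling calibrations of the Kolmogorov–Smirnov statistic tends to one.

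## 1 Introduction

Copulas describe the dependence in a random vector separately from its margins, and the choice of a copula family often begins with a question of symmetry. Archimedean copulas are exchangeable and elliptical copulas are radially symmetric, so evidence against either property excludes a whole class of models. By the theorem of Sklar (1959), a random vector $X$ with continuous margins $F_1,\dots,F_d$ has distribution function $C\{F_1(x_1),\dots,F_d(x_d)\}$. The copula $C$ is the distribution function of $U=(F_1(X_1),\dots,F_d(X_d))$. Since the margins are unknown, $U$ is not observed and inference rests on ranks.

Tests of bivariate symmetry were developed by Genest et al. (2012), Li and Genton (2013) and Genest and Nešlehová (2014). Quessy (2016) and Billio et al. (2021) treated higher dimensions. Jiménez-Varón et al. (2023) introduced test functions for reflection, radial and joint symmetry and displayed them in functional boxplots. Their Propositions 1–3 show that the estimated test functions are asymptotically Gaussian when $d=2$ and the copula is regular. The underlying limit theorem is that of Segers (2012). It can fail without regularity (Fermanian et al., 2004), although Bücher et al. (2014) obtained convergence in a weaker metric when the partial derivatives are continuous almost everywhere.

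The work closest to ours is Beare and Seo (2020). They observed that the classical exact randomization test is infeasible because the margins are unknown, and they justified a feasible version asymptotically for each regular copula. More recently, Baringhaus and Grübel (2026) used pattern frequencies to obtain bootstrap tests that need no smoothness. All of these guarantees are asymptotic.

In this paper, we show that the unknown margins do not prevent exact inference, and that exactness costs no power to first order. For a block version of the test functions, we strengthen Propositions 1–3 of Jiménez-Varón et al. (2023) in two ways. The limiting null law is replaced by an exact one, and the Gaussian approximation holds in the supremum norm uniformly over all copulas, with no regularity. We then construct a single test that has exact size on the whole null hypothesis, has the local power of the full-sample test, and attains the minimax separation rate. To our knowledge, no earlier test of copula symmetry has even the first two properties together.

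Transforming whole clusters of observations is a familiar device. Canay et al. (2017) use it when the cluster statistics are approximately symmetric; within-block ranks make the symmetry exact. For randomization tests, we draw on Hoeffding (1952) and Hemerik and Goeman (2018).

Section 2 presents the test functions, their distribution theory, the visualization and the testing procedure. Section 3 studies size and power, and Section 4 is a discussion. Proofs are in the Appendix.

## 2 Methodology

### 2.1 Copula Symmetry

Let $d\ge2$. Let $\mathcal G$ be a nontrivial group of maps of $[0,1]^d$ that permute the coordinates and replace some coordinates $u_l$ by $1-u_l$. If $U$ has copula $C$, write $C^g$ for the copula of $gU$, so that $(C^g)^h=C^{hg}$.

**Definition 1.** A copula $C$ is *symmetric* if $C^g=C$ for all $g\in\mathcal G$.

**Definition 2.** A copula $C$ is *regular* if each partial derivative $\dot C_l$ exists and is continuous on $\{u\in[0,1]^d:0<u_l<1\}$.

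The *test function* of $C$ is
$$f_C(g,u)=C(u)-C^g(u),\qquad (g,u)\in\mathbb T=\mathcal G\times[0,1]^d.$$
It vanishes if and only if $C$ is symmetric. For $d=2$, its sections at fixed $v$ give the test functions of Jiménez-Varón et al. (2023) for the three symmetries of Nelsen (1993):

| Type | Generator $g(t,v)$ | $f_C(g,t,v)$ |
|---|---|---|
| Reflection | $(v,t)$ | $C(t,v)-C(v,t)$ |
| Radial | $(1-t,1-v)$ | $C(t,v)-C(1-t,1-v)+1-t-v$ |
| Joint | $(t,1-v)$ | $C(t,v)+C(t,1-v)-t$ |
| Joint | $(1-t,v)$ | $C(t,v)+C(1-t,v)-v$ |

Every copula $D$ satisfies
$$\sum_{h\in\mathcal G}f_{D^h}(g,\cdot)=\sum_{h\in\mathcal G}(D^h-D^{gh})=0.\tag{1}$$

We write $\|\cdot\|_\infty$ for the supremum norm on $\mathbb T$, and $\|\cdot\|_2$ for the $L^2$ norm under the uniform distribution on $\mathbb T$. The bounded Lipschitz distance between laws is $d_{BL}$. Constants $K$ depend only on $d$, the level $\alpha$, and the order of any moment involved.

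### 2.2 Test functions

Consider a sample of size $m$ with rank vectors $R_1,\dots,R_m$. Its *checkerboard copula* $\widehat C_m$ spreads mass $1/m$ uniformly over each cube $\prod_l((R_{il}-1)/m,\,R_{il}/m]$. It is the multilinear interpolant of the empirical copula on the grid $\Gamma_m=\{0,1/m,\dots,1\}^d$.

We observe $n$ independent vectors with continuous margins and copula $C$. The full-sample estimator $\widehat f_n=f_{\widehat C_n}$ agrees with the usual rank-based estimator up to $O(1/n)$.

Now let $n=km$. Split the sample into $k$ blocks of size $m$, and rank each block separately. Let $x=(\widehat C^{(1)},\dots,\widehat C^{(k)})$ be the list of checkerboard copulas of the blocks. We define
$$\bar f=\bar f(x)=\frac1k\sum_{j=1}^k f_{\widehat C^{(j)}},\qquad f_m=\mathrm E\,\bar f .$$
An element $\gamma\in\mathcal G^k$ acts on $x$ by replacing $\widehat C^{(j)}$ with $(\widehat C^{(j)})^{\gamma_j}$. Computing $\gamma x$ requires no knowledge of the margins.

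For general $n$, one can take $m=k=\lfloor\sqrt n\rfloor$ and leave out the remaining observations. This affects none of the conclusions below.

**Proposition 1.** *Let $C$ be any symmetric copula and let $m,k,B\ge1$. Let $\gamma^1,\dots,\gamma^B$ be independent, uniform on $\mathcal G^k$ and independent of the data. Given the orbit $\{\gamma x:\gamma\in\mathcal G^k\}$, the lists $x,\gamma^1x,\dots,\gamma^Bx$ are independent and uniform on that orbit. In particular, $f_m=f_C=0$.*

The proof is in Appendix A.1. The next result holds for symmetric and asymmetric copulas alike.

**Proposition 2.** *Let $\mathbb F_{C,m}$ be the centered Gaussian process on $\mathbb T$ with the covariance of $\sqrt m\,f_{\widehat C_m}$. In $\ell^\infty(\mathbb T)$,*
$$\lim_{k\to\infty}\ \sup_{C}\ \sup_{m\ge1}\ d_{BL}\bigl\{\sqrt n(\bar f-f_m),\ \mathbb F_{C,m}\bigr\}=0,$$
*where the first supremum is over all copulas. Moreover, for all $C$, $m$ and $k$,*
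$$\mathrm E\|\bar f-f_m\|_\infty\le Kn^{-1/2},\qquad \|f_m-f_C\|_\infty\le Km^{-1/2}.$$

The proof is in Appendix A.3. The result covers, for example, the Marshall–Olkin copulas displayed by Jiménez-Varón et al. (2023), which are not regular.

Blocking discards all comparisons between observations in different blocks. To first order, this loses nothing, whatever the relative sizes of $m$ and $k$.

**Proposition 3.** *Let $m\to\infty$, with $k\ge1$ arbitrary. For every copula $C$,*
$$\bigl\|\sqrt n(\bar f-f_m)-\sqrt n(\widehat f_n-f_C)\bigr\|_2\to0\quad\text{in probability},$$
*and both processes converge weakly in $L^2(\mathbb T)$ to a centered Gaussian element $\mathbb F$. If $C$ is regular, both statements hold in the supremum norm.*

The proof is in Appendix A.4. Under symmetry, both centerings are zero. Away from symmetry, the centering in Proposition 2 cannot be replaced by $f_C$, for this or any other rank-based estimator.

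**Proposition 4.** *Let $d=2$ and $\theta(C)=C(\frac14,\frac12)-C(\frac12,\frac14)$. There are no rank-based estimators $\tilde\theta_n$ and uniformly bounded numbers $\sigma_n(C)$ such that*
$$\sup_C d_{BL}\bigl[\sqrt n\{\tilde\theta_n-\theta(C)\},\ N\{0,\sigma_n^2(C)\}\bigr]\to0 .$$

The proof, in Appendix A.5, follows an idea of Hirano and Porter (2012).

### 2.3 Visualization

For $d=2$, the curves $t\mapsto\pm\bar f(g,t,v)$ can be displayed in a functional boxplot (Sun and Genton, 2011), just as for the full-sample estimator. Proposition 1 supplies a reference band for this plot.

Take $B+1\ge1/\alpha$, and let $c$ be the $\lceil(1-\alpha)(B+1)\rceil$-th smallest of the numbers $\|\bar f(\gamma^bx)\|_\infty$, $1\le b\le B$. Under any symmetric copula, all the curves lie in $[-c,c]$ with probability at least $1-\alpha$. This holds simultaneously for all $g$, $t$ and $v$. By Proposition 2, $\mathrm E\,c\le Kn^{-1/2}$ under symmetry.

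### 2.4 Rank-based hypothesis testing procedure

The null hypothesis is $\mathcal H_0:f_C=0$. Let $\|\cdot\|$ be either $\|\cdot\|_\infty$ or $\|\cdot\|_2$, and put $T(x)=\sqrt n\|\bar f(x)\|$.

*Step 1:* Rank the data within blocks and compute $T_0=T(x)$.

*Step 2:* Draw $\gamma^1,\dots,\gamma^B$ uniformly from $\mathcal G^k$ and compute $T_b=T(\gamma^bx)$.

*Step 3:* Draw $\zeta$ uniformly from $(0,1)$, and reject $\mathcal H_0$ if $p\le\alpha$, where
$$p=\frac{\#\{b\ge1:T_b>T_0\}+\zeta\,\#\{b\ge0:T_b=T_0\}}{B+1}.$$

#### 2.4.1 Exchanging rejection probability

Small blocks can miss an asymmetry confined to a region of diameter much smaller than $m^{-1/2}$. We recover such alternatives without changing the size, by moving rejection probability between exchangeable copies of the data. The idea is related to the conditional error principle of Müller and Schäfer (2004).

Let $\varphi(x)=\mathrm P(p\le\alpha\mid x)$ and $r=\lceil1/\alpha\rceil$. Draw new uniform elements $\gamma^1,\dots,\gamma^r$ of $\mathcal G^k$, and let $\gamma^0$ be the identity. Merge the blocks $j$ that have the same label $(\gamma_j^1,\dots,\gamma_j^r)$. This gives at most $|\mathcal G|^r$ *cells*, a number that does not grow with $n$.

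Rank each cell $c$ afresh. Write $n_c$ for its size, $\widehat C_c$ for its checkerboard copula, and $\gamma_c^s$ for the common value of $\gamma^s_j$ on it. For $0\le s\le r$, define
$$S_s=\sqrt n\,\Bigl\|\sum_c\frac{n_c}{n}f_{\widehat C_c^{\gamma_c^s}}\Bigr\|,\qquad I_s=\mathbf 1\Bigl\{S_s>\max_{t\ne s}S_t\Bigr\},\qquad \varphi_s=\varphi(\gamma^sx).$$
The modified test rejects with probability
$$\varphi^+=\varphi_0+\frac1{\alpha r}\sum_{s=1}^r\mathrm E_\gamma\bigl\{I_0(1-\varphi_0)\varphi_s-I_s(1-\varphi_s)\varphi_0\bigr\},\tag{2}$$
where $\mathrm E_\gamma$ averages over $\gamma^1,\dots,\gamma^r$ with the data held fixed.

## 3 Size and Power

Our benchmark is the full-sample statistic $\sqrt n\|\widehat f_n\|$, calibrated by its true limiting null distribution function $\Psi(t)=\mathrm P(\|\mathbb F\|\le t)$. Up to normalization, the two norms give the Kolmogorov–Smirnov and Cramér–von Mises statistics of Genest et al. (2012) and Genest and Nešlehová (2014).

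**Proposition 5.**

*(a) For every symmetric copula and all $m,k,B$, the $p$-value is exactly uniform on $(0,1)$. This remains true when $T$ is replaced by any statistic of $x$.*

*(b) Let $m,k,B\to\infty$. Let $C$ be symmetric, and regular if $\|\cdot\|=\|\cdot\|_\infty$. Suppose that $\|\mathbb F\|$ is not almost surely zero. Then*
$$p=1-\Psi\bigl(\sqrt n\|\widehat f_n\|\bigr)+o_P(1)$$
*under $C$ and under every contiguous sequence of alternatives.*

*(c) If $m,k,B\to\infty$, then $p\to0$ in probability under every asymmetric copula.*

The proof is in Appendix A.6. Part (a) also applies to depth-based statistics computed from the block test functions. Our main testing result adds a uniform guarantee of power.

**Proposition 6.** *Let $\alpha\in(0,1)$. The test $\varphi^+$ takes values in $[0,1]$ and has the following properties.*

*(a) $\mathrm E_C\varphi^+=\alpha$ for every symmetric copula and all $m,k,B$.*

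*(b) Under the conditions of Proposition 5(b),*
$$\varphi^+-\mathbf 1\bigl\{\Psi(\sqrt n\|\widehat f_n\|)>1-\alpha\bigr\}\to0$$
*in probability, under $C$ and under every contiguous sequence of alternatives.*

*(c) For every asymmetric copula and all $m,k,B$,*
$$1-\mathrm E_C\varphi^+\le\frac{K}{\sqrt n\,\|f_C\|}+Ke^{-k/K}.$$

*(d) The rate in (c) is optimal. For any $a>0$, no sequence of level $\alpha$ tests has power tending to one uniformly over $\{C:\|f_C\|\ge a n^{-1/2}\}$.*

The proof is in Appendix A.7. Thus, with $m=k=B=\lfloor\sqrt n\rfloor$, one sequence of tests is exact, matches the benchmark locally, and has power tending to one whenever $\sqrt n\|f_{C_n}\|\to\infty$.

We next show that pointwise asymptotic validity does not control the size. Let $d=2$ and consider reflection or radial symmetry, with generator $g$. Two existing schemes resample the full-sample pseudo-observations:

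1. Apply $g$ to each point independently with probability $1/2$, as in Beare and Seo (2020).
2. Draw $n$ points with replacement from the points and their images under $g$. This is the symmetrized empirical copula used by Jiménez-Varón et al. (2023).

In either scheme, rank the resample, breaking ties in any way. Reject when $\|\widehat f_n\|_\infty$ exceeds the conditional $(1-\alpha)$-quantile of its resampled version.

**Proposition 7.** *For either scheme and every $\alpha\in(0,1)$, the supremum of the rejection probability over regular symmetric copulas tends to one as $n\to\infty$.*

The proof is in Appendix A.8. The result concerns the Kolmogorov–Smirnov statistic. We make no corresponding claim about the depth statistic of Jiménez-Varón et al. (2023).

## 4 Discussion

Ranking within blocks gives the test functions an exact conditional null law and a Gaussian approximation that is uniform over all copulas. The proof of exactness uses only independence between blocks and symmetry within them, so the margins may even change from block to block.

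Some limitations remain. The margins must be continuous. The tests depend on the assignment to blocks and on auxiliary draws, although this dependence vanishes under the conditions of Proposition 5(b). Equivalence with the full-sample test is proved without regularity in $L^2$, but only for regular copulas in the supremum norm.

The constant in Proposition 6(c) is large. The test $\varphi^+$ therefore mainly shows that exactness, local power and the minimax rate are compatible, while the procedure in Steps 1–3 is the one intended for practice. We have not studied the choice of $m$ in moderate samples numerically.

## A Appendix

Ranks are unchanged by the marginal transformations, so we work with a sample $\mathbf U=(U_1,\dots,U_n)$ from $C$. For $\gamma\in\mathcal G^k$, the sample $\gamma\mathbf U$ is obtained by applying $\gamma_j$ to every observation in block $j$. We write $|\cdot|$ for the $\ell^1$ norm, in which every copula is 1-Lipschitz.

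### A.1 *Proof of Proposition 1*

Applying $g$ to a block permutes the columns of its rank matrix and replaces some ranks $R$ by $m+1-R$. Hence the list of checkerboard copulas of $\gamma\mathbf U$ is $\gamma x$.

Under symmetry, $\gamma\mathbf U$ has the law of $\mathbf U$. Since $x$ takes finitely many values, all points of an orbit are equally likely. For each fixed $x$, the lists $\gamma^bx$ are independent and uniform on its orbit. This proves the first claim. By (1), the average of $\bar f$ over every orbit is zero, so $f_m=0$. ∎

### A.2 *Two lemmas*

Consider one block. Let $H_m$ be its empirical distribution function, and put
$$\mathbb A=\sqrt m(H_m-C),\qquad Z_m=\sqrt m(\widehat C_m-C).$$
For a function $b$ on the cube, let $b[u]\in\mathbb R^d$ have $l$-th entry $b(1,\dots,1,u_l,1,\dots,1)$.

For $u\in\Gamma_m$, define $\xi(u)$ as follows. Its $l$-th coordinate is the $(mu_l)$-th order statistic of the $l$-th margin if $0<u_l<1$, and is $u_l$ otherwise. Regarding $C$ as a distribution function on $\mathbb R^d$, set
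$$A(u)=\mathbb A\{\xi(u)\},\qquad q_u(z)=\sqrt m\{C(u+z/\sqrt m)-C(u)\}.$$
On $\Gamma_m$, we have $\widehat C_m(u)=H_m\{\xi(u)\}$, and therefore
$$\sqrt m\{\xi(u)-u\}=-A[u],\qquad Z_m(u)=A(u)+q_u(-A[u]).\tag{3}$$

**Lemma 1.** *There is a random variable $H\ge1$, each of whose moments is bounded uniformly in $C$ and $m$, such that $\|\mathbb A\|_\infty\le H$, $\|Z_m\|_\infty\le H$, and*
$$|\mathbb A(y)-\mathbb A(y')|\le H(|y-y'|\vee m^{-1})^{1/4},\qquad |A(u)-A(u')|\le H|u-u'|^{1/8}$$
*for all $y,y'\in[0,1]^d$ and $u,u'\in\Gamma_m$.*

*Proof.* Put $\delta=|y-y'|\vee m^{-1}$ and fix $\nu>4d$. Rosenthal's inequality gives
$$\mathrm E|\mathbb A(y)-\mathbb A(y')|^\nu\le K(\delta^{\nu/2}+m^{1-\nu/2}\delta)\le K\delta^{\nu/2}.$$
Choose $J$ with $2^{-J}\le m^{-1}<2^{1-J}$. For $0\le i\le J$, let $\Delta_i$ be the largest increment of $\mathbb A$ between two vertices of one dyadic cube of side $2^{-i}$. Its $L^\nu$ norm is at most $K2^{id/\nu-i/2}$. Thus $\sum_{i\le J}2^{i/4}\Delta_i$ has bounded $L^\nu$ norm, and dyadic chaining gives the bound on increments of $\mathbb A$ on the grid of level $J$.

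Within a cube of level $J$, monotonicity of $H_m$ and $C$ bounds the oscillation of $\mathbb A$ by $2\Delta_J+2dm^{-1/2}$. This extends the bound to all $y,y'$. It also bounds $\|\mathbb A\|_\infty$, because $\mathbb A(0)=0$.

Distinct points of $\Gamma_m$ satisfy $|u-u'|\ge1/m$. Hence (3) gives
$$|\xi(u)-\xi(u')|\le|u-u'|+2dHm^{-1/2}\le KH|u-u'|^{1/2},$$
so $|A(u)-A(u')|\le KH^{5/4}|u-u'|^{1/8}$. Finally, (3) and the Lipschitz property give $\|Z_m\|_\infty\le(d+1)H+2dm^{-1/2}$. Enlarging $H$ completes the proof. ∎

Let $\mathcal Q$ consist of the functions $q(z)=\mu(-\infty,z]-\mu(-\infty,0]$, where $\mu$ is a finite measure on $\mathbb R^d$ whose univariate margins are at most Lebesgue measure. These functions are 1-Lipschitz and vanish at zero. Every $q_u$ belongs to $\mathcal Q$: take $\mu$ to be $\sqrt m$ times the law of $\sqrt m(U-u)$.

Let $\mathcal W$ be the space of pairs $w=(a,b)$ of $1/8$-Hölder functions on the cube. Write $\|w\|$ for the sum of their supremum norms and Hölder constants. Let $\mathcal F$ be the class of functions on $\mathcal W$ of the form
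$$\Phi_{u,q,c,\lambda}(w)=a(u)+q(-a[u])-\lambda\{b(u)-c^\top b[u]\},$$
with $u,c\in[0,1]^d$, $q\in\mathcal Q$ and $\lambda\in\{0,1\}$. This class depends on neither $C$ nor $m$. It has the envelope $\bar\Phi(w)=(d+1)(1+\|w\|)^2$.

**Lemma 2.** *There is $\tau\in(0,2)$ such that, for all finitely supported probability measures $Q$ on $\mathcal W$ and all $0<\varepsilon<1$, the covering numbers satisfy*
$$\log N\bigl(\varepsilon\|\bar\Phi\|_{Q,2},\mathcal F,L^2(Q)\bigr)\le K\varepsilon^{-\tau}.$$

*Proof.* For $y\in\mathbb R^d$, define
$$v_{l,y}(z)=(1+y_l^2)\bigl(\mathbf 1\{y_l\le z_l\}-\mathbf 1\{y_l\le0\}\bigr)\prod_{i<l}\mathbf 1\{y_i\le z_i\}.$$
Changing one coordinate at a time in $\mathbf 1\{y\le z\}-\mathbf 1\{y\le0\}$ yields
$$q(z)=\sum_{l=1}^d\int v_{l,y}(z)\,\frac{\prod_{i>l}\mathbf 1\{y_i\le0\}}{1+y_l^2}\,\mu(dy).$$
By the condition on the margins of $\mu$, each of the $d$ mixing measures has mass at most $\pi$. So $q/(d\pi)$ lies in the closed convex hull of the functions $v_{l,y}$ and zero.

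Each $v_{l,y}$ is a multiple of the indicator of a box and is bounded by $1+|z|^2$. These functions thus form a VC-subgraph class, with covering numbers at most $K\varepsilon^{-V}$ relative to that envelope (VW, Theorem 2.6.7). By VW, Theorem 2.6.9, the logarithm of the covering numbers of their closed convex hull is at most $K\varepsilon^{-2V/(V+2)}$.

Moving $u$ by $\varepsilon^8$ and $c$ by $\varepsilon$ changes $\Phi(w)$ by at most $K\varepsilon\|w\|$. It therefore suffices to consider $K\varepsilon^{-9d}$ values of $(u,c,\lambda)$. For each of them, cover $\mathcal Q$ under the image of $Q$ by $w\mapsto-a[u]$. Since $1+|a[u]|^2\le K\bar\Phi(w)$, the claim follows with $\tau=2V/(V+2)$. ∎

Extend the restrictions of $A$ and $\mathbb A$ from $\Gamma_m$ to the cube by McShane's formula, which preserves Hölder constants. Each block then gives an element $w\in\mathcal W$ with $\|w\|\le KH$. Denote its law by $P_{C,m}$. By Lemma 1, $\bar\Phi$ has a uniformly bounded fourth moment under these laws.

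The class $\mathcal F$ has a countable subset that is dense for pointwise convergence, since $\mathcal Q$ is separable under locally uniform convergence. The measurability conditions in VW therefore hold. Let $\mathbb G_k$ be the empirical process of the $k$ independent copies of $w$. We use two results.

First, a class with finite uniform entropy integral and uniformly square-integrable envelope is Donsker uniformly over the underlying laws (VW, Theorem 2.8.3). Thus, writing $\mathbb G_P$ for the $P$-Brownian bridge on $\mathcal F$,
$$\sup_{C,m}d_{BL}(\mathbb G_k,\mathbb G_{P_{C,m}})\to0\quad\text{as }k\to\infty.\tag{4}$$

Second, for a finite subclass $\mathcal F_0$, VW, Theorem 2.14.1, bounds $\mathrm E\max_{\mathcal F_0}|\mathbb G_k\Phi|$ by $K\,\mathrm E\{\mathcal J(\theta_k)\|\bar\Phi\|_k\}$. Here $\|\cdot\|_k$ is the empirical $L^2$ norm, $\theta_k=\max_{\mathcal F_0}\|\Phi\|_k/\|\bar\Phi\|_k$, and $\mathcal J$ is the uniform entropy integral. Lemma 2 gives $\mathcal J(\theta)\le K\theta^\kappa$ with $\kappa=1-\tau/2$. By Hölder's inequality, for every $k$,
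$$\mathrm E\max_{\mathcal F_0}|\mathbb G_k\Phi|\le K\Bigl\{\mathrm E\max_{\mathcal F_0}\Phi(w)^2\Bigr\}^{\kappa/2}.\tag{5}$$

### A.3 *Proof of Proposition 2*

Let $\bar C=k^{-1}\sum_j\widehat C^{(j)}$. By (3),
$$\sqrt n(\bar C-\mathrm E\bar C)(u)=\mathbb G_k\Phi_{u,q_u,0,0},\qquad u\in\Gamma_m.$$
Off the grid, the left side is the multilinear interpolant of these values. By inclusion–exclusion, $D\mapsto f_D$ extends to a linear map of norm at most $1+2^d$ for the supremum norms.

Hence $\sqrt n(\bar f-f_m)$ is the image of $\mathbb G_k$ under a linear map of norm at most $1+2^d$. The image of $\mathbb G_{P_{C,m}}$ under the same map is centered Gaussian with the same covariance, so it has the law of $\mathbb F_{C,m}$. Now (4) gives the approximation and (5) gives the first inequality. The second inequality follows from $\mathrm E\|Z_m\|_\infty\le K$. ∎

### A.4 *Proof of Proposition 3*

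Set $\dot C_l(u)=0$ where the derivative does not exist or $u_l\in\{0,1\}$. Define
$$\ell_C(U)(u)=\mathbf 1\{U\le u\}-C(u)-\sum_l\dot C_l(u)\bigl(\mathbf 1\{U_l\le u_l\}-u_l\bigr),$$
where $U_l$ here denotes the $l$-th coordinate of $U$. Let $\mathbb L_n=n^{-1/2}\sum_i\ell_C(U_i)$. For a single block, put
$$\rho_m=Z_m-\mathbb L_m=Z_m-\mathbb A+\dot C^\top\mathbb A[\cdot].$$
By Lemma 1, $\|\rho_m\|_\infty\le KH$. The linear terms are centered and add over blocks, so
$$\sqrt n(\bar C-\mathrm E\bar C)=\mathbb L_n+k^{-1/2}\sum_{j=1}^k(\rho_m^{(j)}-\mathrm E\rho_m),\qquad \sqrt n(\widehat C_n-C)=\mathbb L_n+\rho_n.\tag{6}$$

*The $L^2$ norm.* By Rademacher's theorem, $C$ is differentiable at almost every interior point. Fix such a point $u$, and choose $u'\in\Gamma_m$ with $|u-u'|\le d/m$. Both $u'$ and $\xi(u')$ are within $O_P(m^{-1/2})$ of $u$. Lemma 1 and differentiability at $u$ give
$$A(u')=\mathbb A(u)+o_P(1),\qquad A[u']=\mathbb A[u]+o_P(1),$$
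$$q_{u'}(-A[u'])=-\dot C(u)^\top A[u']+o_P(1).$$
Also, $|Z_m(u)-Z_m(u')|\le2dm^{-1/2}$. By (3), $\rho_m(u)\to0$ in probability. The bound $KH$ then gives $\int\mathrm E\rho_m(u)^2\,du\to0$. By independence, this integral bounds the expected squared $L^2$ norm of the first remainder in (6), for every $k$. The same limit, with $n$ in place of $m$, handles the second.

*The supremum norm.* For regular $C$, Proposition 3.1 of Segers (2012) gives $\|\rho_m\|_\infty\to0$ in probability, and shows that $\mathbb L_n$ converges weakly to a process with continuous paths. The bound $KH$ yields $\mathrm E\|\rho_m\|_\infty^2\to0$.

On $\Gamma_m$, we have $\rho_m(u)=\Phi_{u,q_u,\dot C(u),1}(w)$. By (5), the first remainder in (6) tends to zero in probability, uniformly on $\Gamma_m$, for any $k$. The process $\sqrt n(\bar C-\mathrm E\bar C)$ equals its own interpolant from $\Gamma_m$. By asymptotic equicontinuity, $\mathbb L_n$ differs from its interpolant by $o_P(1)$. The remainder is therefore $o_P(1)$ on the whole cube.

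*Conclusion.* Apply these results to each sample $(gU_i)$. Its copula $C^g$ is regular whenever $C$ is, by inclusion–exclusion. Both processes in the proposition then equal $\mathcal L(\mathbf U)+o_P(1)$ in the relevant norm, where
$$\mathcal L(\mathbf U)=n^{-1/2}\sum_{i=1}^n\psi(U_i),\qquad \psi(U)(g,\cdot)=\ell_C(U)-\ell_{C^g}(gU).\tag{7}$$
This is a bounded linear image of finitely many ordinary empirical processes. Donsker's theorem gives its centered Gaussian limit $\mathbb F$. ∎

### A.5 *Proof of Proposition 4*

Let $C_s$ be the copula of $(V,\,V+s\bmod1)$, with $V$ uniform. For $u\le1/2$ and $0<s<1/2$, we have $C_s(u,v)=\min\{u,(v-s)_+\}$. Hence
$$\theta(C_s)=\tfrac14-\bigl|s-\tfrac14\bigr|.$$
The ranks are determined by the ranks of the $V_i$, which form a uniform permutation, and by the independent binomial count $\#\{i:V_i\ge1-s\}$. Thus the log-likelihood ratio of the ranks for $s=\frac14+t/\sqrt n$ against $s=\frac14$ is
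$$tY_n-\tfrac12t^2\mathcal I+o_P(1),$$
where $\mathcal I=16/3$ and $Y_n$ converges in law to $N(0,\mathcal I)$.

Suppose that the estimators exist, and put $W_n=\sqrt n(\tilde\theta_n-\frac14)$. Under $s=\frac14$, the pair $(W_n,Y_n)$ is tight. Pass to a subsequence along which it converges to $(W,Y)$. By Le Cam's third lemma, for every $t$,
$$\mathrm E_te^{\mathrm iW_n}\to\chi(t)=\mathrm E\exp\bigl(\mathrm iW+tY-\tfrac12t^2\mathcal I\bigr),$$
and $\chi$ is smooth. The assumed approximation forces $\chi(t)$ to be a positive multiple of $e^{-\mathrm i|t|}$. Then $\chi/|\chi|=e^{-\mathrm i|t|}$ is smooth at zero, a contradiction. ∎

### A.6 *Proof of Proposition 5*

(a) If $x$ is uniform on an orbit, then $T_0,\dots,T_B$ are independent and identically distributed. The randomized rank $p$ is therefore uniform. Proposition 1 gives the claim. The same argument shows that, for every $x$ and uniform $\gamma$,
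$$\mathrm E_\gamma\varphi(\gamma x)=\alpha.\tag{8}$$

(b) The norm of a centered Gaussian element of a separable Banach space has a continuous distribution unless the element is almost surely zero (Tsirelson, 1975). So $\Psi$ is continuous.

Each $\gamma^b\mathbf U$ is a sample from $C$. By (7), $T_b=\|\mathcal L(\gamma^b\mathbf U)\|+o_P(1)$. Condition on $\gamma^1,\gamma^2$, and sort the blocks according to the value $(h,h')$ of $(\gamma^1_j,\gamma_j^2)$. This gives independent subsamples whose proportions tend to $|\mathcal G|^{-2}$.

It follows that $(\mathcal L(\gamma^1\mathbf U),\mathcal L(\gamma^2\mathbf U))$ has a jointly Gaussian limit. Its cross-covariance is the average over $(h,h')$ of $\mathrm E\,\psi(hU)\otimes\psi(h'U)$. Since $C^g=C$, formula (7) gives $\sum_h\psi(hU)=0$. The two limits are therefore independent copies of $\mathbb F$.

As in Hoeffding (1952), $\mathrm P(T_1\le t\mid x)$ then has mean tending to $\Psi(t)$ and variance tending to zero. The convergence is uniform in $t$ because $\Psi$ is continuous. Since $B\to\infty$, we obtain $p=1-\Psi(T_0)+o_P(1)$. By Proposition 3, $T_0$ may be replaced by $\sqrt n\|\widehat f_n\|$. Convergence in probability to zero carries over to contiguous alternatives.

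(c) By Lemma 1, $\bar f(x)=f_C+O_P(m^{-1/2})$ and
$$\bar f(\gamma^1x)=k^{-1}\sum_jf_{C^{\gamma_j^1}}+O_P(m^{-1/2}).$$
The last average tends to zero by (1) and the law of large numbers. Hence $\mathrm E\,p\le(B+1)^{-1}+\mathrm P(T_1\ge T_0)\to0$. ∎

### A.7 *Proof of Proposition 6*

By (8), the positive terms added to $\varphi_0$ in (2) total at most $1-\varphi_0$. At most one $I_s$ is nonzero, so the subtracted terms total at most $\varphi_0/(\alpha r)\le\varphi_0$. Thus $0\le\varphi^+\le1$.

(a) Let $g^0,\dots,g^r$ be independent and uniform on $\mathcal G^k$, and let $\mathbf V$ be an independent sample from $C$. Put
$$\mathbf U=g^0\mathbf V,\qquad \gamma^s=g^s(g^0)^{-1}.$$
By symmetry of $C$, the vector $(\mathbf U,\gamma^1,\dots,\gamma^r)$ has the law used in the procedure. Also, $\gamma^s\mathbf U=g^s\mathbf V$.

Blocks $j$ and $j'$ lie in the same cell exactly when $(g^s_{j'})^{-1}g_j^s$ is the same for all $s=0,\dots,r$. The partition into cells is therefore unchanged when $g^0,\dots,g^r$ are permuted. Each pair $(S_s,\varphi_s)$ is the same function of this partition and of $g^s\mathbf V$.

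These $r+1$ pairs are thus exchangeable. The two terms in braces in (2) have equal expectations, and $\mathrm E\varphi^+=\mathrm E\varphi_0=\alpha$.

(b) Given the $\gamma^s$, the cells are samples from $C$. Their number is bounded and their sizes tend to infinity in probability. Applying (7) within each cell of $\gamma^s\mathbf U$ gives
$$S_s=\|\mathcal L(\gamma^s\mathbf U)\|+o_P(1).$$
Apply Proposition 5(b) to $\gamma^s\mathbf U$. Since $\Psi(S_s)$ is asymptotically uniform,
$$\mathrm E|\varphi_s-J_s|\to0,\qquad\text{where }J_s=\mathbf 1\{\Psi(S_s)>1-\alpha\}.$$
By monotonicity of $\Psi$, both $I_0(1-J_0)J_s$ and $I_s(1-J_s)J_0$ vanish identically. Hence $\mathrm E|\varphi^+-\varphi_0|\to0$. Proposition 5(b) and contiguity complete the proof.

(c) Using (8) in (2), we obtain
$$1-\varphi^+=\frac1{\alpha r}\sum_{s=1}^r\mathrm E_\gamma\bigl\{(1-I_0)(1-\varphi_0)\varphi_s+I_s(1-\varphi_s)\varphi_0\bigr\}\le\Bigl(1+\frac1\alpha\Bigr)\mathrm P_\gamma(I_0=0).\tag{9}$$
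Put $\Delta=\|f_C\|$. Lemma 1, applied within the cells, shows that
$$\mathrm E\Bigl\|\sum_c\frac{n_c}n f_{\widehat C_c^{\gamma_c^s}}-\frac1k\sum_jf_{C^{\gamma_j^s}}\Bigr\|\le\frac Kn\,\mathrm E\sum_c\sqrt{n_c}\le\frac{K|\mathcal G|^{r/2}}{\sqrt n}.$$
Outside an event of probability $K/(\sqrt n\Delta)$, these $r+1$ errors are all smaller than $\Delta/4$.

For $s=0$, the average $k^{-1}\sum_jf_{C^{\gamma_j^s}}$ is $f_C$. For $s\ge1$, identity (1) shows that it equals
$$\sum_h\bigl(\pi_h^s-|\mathcal G|^{-1}\bigr)f_{C^h},$$
where $\pi_h^s$ is the proportion of blocks with $\gamma^s_j=h$. Since $f_{C^h}(g,\cdot)=f_C(gh,\cdot)-f_C(h,\cdot)$, we have $\|f_{C^h}\|\le K\Delta$ in either norm. By Hoeffding's inequality, these $r$ averages all have norm at most $\Delta/2$, except with probability $Ke^{-k/K}$.

Outside the two exceptional events, $S_0>3\sqrt n\Delta/4>S_s$ for all $s\ge1$, so $I_0=1$. Taking expectations in (9) proves (c).

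(d) Choose a nonidentity $g\in\mathcal G$ and an open box disjoint from its image under $g$. Let $\eta$ be a nonzero product of $d$ bounded functions of mean zero, each supported on the corresponding side of this box.

For fixed $t>0$ and large $n$, the function $1+t\eta/\sqrt n$ is the density of a copula $C_n$. Since $\eta\circ g^{-1}\ne\eta$, we have $\|f_{C_n}\|=a't/\sqrt n$ for some $a'>0$. Take $t=a/a'$.

Because $\eta$ is bounded, samples from $C_n$ and from the independence copula are mutually contiguous. The independence copula is symmetric. Power tending to one under $C_n$ would thus force the size to tend to one. ∎

### A.8 *Proof of Proposition 7*

Reversing the second coordinate turns reflection symmetry into invariance under $(u,v)\mapsto(1-v,1-u)$ and preserves the statistic. We may therefore take $g$ to be this map or $(u,v)\mapsto(1-u,1-v)$.

For a copula $D$, put $\delta_D(u,v)=\min(u,v)-D(u,v)\ge0$. For both maps,
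$$f_D(g,\cdot)=\delta_D\circ g-\delta_D,\qquad\text{so}\qquad\|f_D\|_\infty\le\sup\delta_D.\tag{10}$$

*The copula.* Let $L=n^{1/3}$, and consider the intervals $[\frac13-\frac Ln,\frac13]$ and $[\frac23,\frac23+\frac Ln]$. Let $U$ be uniform. Set $V=U$ outside these intervals. Inside each interval, let $V$ be the reflection of $U$ about its midpoint. The copula of $(U,V)$ is invariant under both choices of $g$.

The rank permutation is the identity except for two reversed runs, each of length $L\{1+o_P(1)\}$. The number of observations before the first run and the number after the second have an asymptotically normal difference, with variance $2n/3$. Since $L=o(\sqrt n)$, the two runs and their images under $g$ occupy four disjoint intervals with probability tending to one.

*The observed statistic.* At the middle of the first run, $n\delta_{\widehat C_n}=L/2+o_P(L)$. On the event just described, $\delta_{\widehat C_n}$ vanishes at the image of this point under $g$. By (10),
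$$n\|\widehat f_n\|_\infty\ge L/2+o_P(L).$$

*The resampled statistic.* Before reranking, each resampled point lies on the diagonal or in one of the four runs. In both schemes, the number of resampled points of a given run lying strictly above the diagonal is binomial with mean $L/4+o_P(L)$. The same holds below the diagonal. At most $O_P(\log n)$ resampled points share a coordinate value.

Let $D^*$ be the checkerboard copula of the reranked resample. At a grid point, $n\delta_{D^*}$ is the smaller of the numbers of points in the upper left and lower right quadrants. Up to ties, these are quadrants with some corner $(a,b)$ on the scale used before reranking.

If $a\le b$, every point $(y,z)$ in the upper left quadrant satisfies $y\le a<z$. Such points lie above the diagonal and belong to a single run, because the four intervals are disjoint. If $a>b$, the same reasoning applies to the lower right quadrant. By (10),
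$$n\|f_{D^*}\|_\infty\le L/4+o_P(L).$$

The conditional probability that the resampled statistic reaches the observed one thus tends to zero in probability. The test rejects with probability tending to one. The usual alternative normalizations of the ranks shift runs by at most one position and the statistics by $O(1/n)$, so they do not affect this conclusion.

*Regular copulas.* For fixed $n$, the law of the ranks is continuous in the copula under uniform convergence, because ties have probability zero. The Bernstein copulas of a symmetric copula are symmetric and regular, and they converge to it uniformly. The supremum over regular symmetric copulas is therefore at least the rejection probability just computed. ∎
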